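# Algebraic geometry codes are hard over a fixed alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that computing the minimum distance and maximum likelihood decoding are NP-hard for algebraic geometry codes, using randomized reductions and exponentially large alphabets. He conjectured that decoding stays hard over a fixed alphabet, and asked whether both problems are hard in every fixed genus. We settle both questions with deterministic reductions. Over a fixed alphabet, we show that both problems are NP-hard even to approximate within any prescribed constant factor, on asymptotically good codes. Under randomized reductions, we obtain a constant-factor gap for every rate and designed distance below the Singleton bound.

## 1. Introduction

Curves are smooth, projective and geometrically irreducible. Let $X/\mathbb F_q$ be a curve of genus $g$, let $\mathcal P$ be a set of $n$ rational points, and let $G$ be a divisor whose support avoids $\mathcal P$. The associated algebraic geometry (AG) code is
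$$C(X,\mathcal P,G)=\{(f(P))_{P\in\mathcal P}: f\in L(G)\}.$$
It is *strongly AG* if $2g-2<\deg G<n$. Its dimension is then $\deg G+1-g$, and its minimum distance lies between the *designed distance* $d^*=n-\deg G$ and $d^*+g$.

For $R,\delta>0$, an **$(R,\delta)$-code** is a strongly AG code with dimension at least $Rn$ and $d^*\ge\delta n$. Such a code has $g-1\le(1-R-\delta)n$.

The minimum distance problem (MDP) asks for the least weight of a nonzero codeword. The nearest codeword problem (NCP) asks for the distance from a given word to the code. A maximum likelihood decoder solves NCP. In the *$K$-gap version* of either problem, one is given a threshold $w$ and must distinguish optimum $\le w$ from optimum $>Kw$. Our reductions output the curve, the points, the divisor and a generator matrix, so the algebraic structure is never hidden.

### Previous results

Cheng [4] proved that MDP and NCP are NP-hard for elliptic codes, under randomized reductions and over exponentially large fields. Li, Wan and Zhang [12] showed that MDP for elliptic codes becomes easy when the evaluation set is a large fraction of the curve.

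In genus zero, MDP is trivial and NCP is NP-hard by Guruswami and Vardy [8]. Gandikota, Ghazi and Grigorescu [5], and then Wan and Zhang [17], extended this to smaller decoding radii. The alphabets in [17] have size $2^{\Theta(n^\eta\log n)}$ for a constant $0<\eta<1$.

Pellikaan, Shen and van Wee [13] showed that every linear code has the form $C(X,\mathcal P,G)$ if $\deg G$ is unrestricted. That representation gives neither a positive designed distance nor a polynomial-time reduction.

To my knowledge, all earlier NP-hardness results for AG codes of positive designed distance use superpolynomial alphabets, and none gives a constant-factor gap.

### New results

**Theorem 1.** Fix a prime $p$, a rate $R\in(0,1)$ and $K\ge1$. There is $\delta>0$ such that, for every sufficiently large fixed even power $q$ of $p$, the $K$-gap versions of MDP and NCP for $(R,\delta)$-codes over $\mathbb F_q$ are NP-hard under deterministic many-one reductions.

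**Theorem 2.** Fix a prime $p$ and $R,\delta>0$ with $R+\delta<1$. There is $\gamma>0$ such that, for every sufficiently large fixed even power $q$ of $p$, the $(1+\gamma)$-gap versions of MDP and NCP for $(R,\delta)$-codes over $\mathbb F_q$ are NP-hard under randomized reductions. The reductions never err on YES instances, and err on NO instances with probability at most $2^{-n}$.

**Theorem 3.** Fix $g\ge1$, an odd prime $p$, and $R,\delta>0$ with $R+\delta<1$. The decision versions of MDP and NCP for $(R,\delta)$-codes on curves of genus exactly $g$, over finite fields of characteristic $p$, are NP-complete under deterministic many-one reductions.

Theorem 1 proves Cheng's fixed-alphabet conjecture. Theorem 2 shows that hardness persists when the genus is an arbitrarily small constant fraction of the length. Theorem 3, in which the field is part of the input, solves Cheng's fixed-genus problem. Its case $g=1$ removes the randomness from his hardness theorems.

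Some lower bound on $q$ is unavoidable in Theorems 1 and 2. For $q<9$, the Drinfeld–Vlăduţ bound implies that strongly AG codes have bounded length.

### Method

On a fibre product of three curves, we find a complete Riemann–Roch space whose values on one fibre are exactly the arrays $(x_a+y_b+z_c)_{a,b,c}$. Subtracting points from the divisor imposes arbitrary three-term linear equations, so this space can simulate any linear code over $\mathbb F_p$.

The resulting code has negligible rate. We therefore pass to a double cover and enlarge the divisor, using only one point from each of many fibres. By Castelnuovo's inequality, every new function has many poles at these points. The new codewords are thus too heavy to affect the optimum.

## 2. Tools

The *degree* of a function is the degree of its pole divisor.

**(A) The Garcia–Stichtenoth tower** [6]. Let $q=\ell^2$, and let $Y$ be the curve with function field $\mathbb F_q(t_1,\dots,t_j)$, where
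$$t_{i+1}^\ell+t_{i+1}=\frac{t_i^\ell}{t_i^{\ell-1}+1}.$$
Its genus is less than $\ell^j$. The map $t_1^\ell+t_1:Y\to\mathbb P^1$ is separable of degree $\ell^j$. It is unramified outside $\{0,\infty\}$, and every value in $\mathbb F_\ell^*$ splits completely.

**(B) Castelnuovo's inequality** [15, Theorem 3.11.3]. If $X\to Z$ has degree 2 and $f\in\mathbb F_q(X)\setminus\mathbb F_q(Z)$, then $g_X\le 2g_Z+\deg f-1$.

**(C) Bundles on the line.** If $\phi:Y\to\mathbb P^1$ has degree $N$ and $D$ is a divisor on $Y$, then $\phi_*\mathcal O(D)$ is a direct sum of $N$ line bundles $\mathcal O(e_i)$. It has the same cohomology as $\mathcal O(D)$. Recall that $h^0(\mathcal O(e))=\max(e+1,0)$, and that $h^1(\mathcal O(e))=0$ exactly when $e\ge-1$.

**(D) Algorithms.** Given a plane model of a curve over a finite field, Riemann–Roch spaces can be computed and evaluated in time polynomial in the size of the model and the degrees of the positive and negative parts of the divisor [10, 11]. In fixed characteristic this is deterministic, since Berlekamp's algorithm then factors polynomials deterministically. In fixed characteristic, irreducible polynomials of given degree can also be found in deterministic polynomial time [14].

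**Lemma 1.** For every prime $p$ and $K\ge1$ there is $\beta>0$ such that the $K$-gap versions of MDP and NCP for linear codes over $\mathbb F_p$ are deterministically NP-hard on instances of length $m$ with $\beta m\le w\le m$. Extending scalars to $\mathbb F_q$ changes neither optimum.

*Proof.* We may assume that $K$ is an integer. Austrin and Khot [2, Theorem 1.1] give a deterministic gap reduction to MDP with some factor $1+\gamma_0>1$, on codes of relative distance at least $\gamma_0$. Length and minimum distance are multiplicative under tensor products, so a fixed tensor power gives the claim for MDP.

Håstad [9] shows that, for each $\varepsilon>0$, it is NP-hard to distinguish linear systems over $\mathbb F_p$ in which a $1-\varepsilon$ fraction of the equations can be satisfied from those in which at most a $1/p+\varepsilon$ fraction can. Taking $\varepsilon=1/(2K+3)$ and $w=\varepsilon m$ gives the claim for NCP.

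For the last assertion, apply an $\mathbb F_p$-linear map $\mathbb F_q\to\mathbb F_p$ to each coordinate of an extended codeword. The result lies in the original code. For NCP, choose a map fixing $1$, which preserves every agreement with the target. For MDP, choose a map that does not kill the whole word. ∎

## 3. The curves

Fix a power $r\ge16$ of $p$ and an integer $s\ge1$. Both will be chosen later. Let $\ell$ be a power of $p$ that is sufficiently large in terms of $r$ and $s$, and let $q=\ell^2$. For $j\ge1$ put
$$N=r\ell^j,\qquad \Delta=N^3,\qquad \tau=\Delta/r .$$
Among $r,s,\ell,j$, only $j$ will depend on the instance.

**Lemma 2.** There are curves $Y_1,Y_2,Y_3,H$ over $\mathbb F_q$, with separable maps to a projective line with coordinate $u$, such that:

1. each $Y_i\to\mathbb P^1$ has degree $N$, and the $Y_i$ have a common genus $g_Y\le N/r$;
2. $H\to\mathbb P^1$ has degree 2, and $H$ has genus 6;
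3. the four branch loci are pairwise disjoint;
4. the values $0,\infty$ and $s$ further values $\alpha_1,\dots,\alpha_s$ split completely in all four covers.

*Proof.* Let $\psi$ be the monic additive polynomial whose simple roots form a fixed $\mathbb F_p$-subspace of $\mathbb F_\ell$ of size $r$. Composing the map in (A) with $\psi$ gives a map $Y\to\mathbb P^1$ of degree $N$. It is unramified outside $\{0,\infty\}$ and completely split over $U=\psi(\mathbb F_\ell)\setminus\{0\}$. Here $|U|=\ell/r-1$.

Choose $\kappa_1,\kappa_2,\kappa_3\in\mathrm{PGL}_2(\mathbb F_\ell)$ independently and uniformly. The expected size of $\bigcap_i\kappa_i(U)$ is $|U|^3/(\ell+1)^2$. The three pairs $\kappa_i\{0,\infty\}$ fail to be disjoint with probability at most $12/(\ell+1)$, so this event contributes at most 12 to the expectation. Hence some choice has disjoint pairs and
$$\Big|\bigcap_i\kappa_i(U)\Big|\ge\frac{(\ell/r-1)^3}{(\ell+1)^2}-12\ge s+2 .$$
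This choice is independent of $j$. Let $Y_i$ be $Y$ with its map composed with $\kappa_i$. Choose the coordinate $u$ over $\mathbb F_\ell$ so that two of the common split values are $0$ and $\infty$.

For odd $p$, define $H$ by $t^2=\varphi(u)$, with $\varphi\in\mathbb F_\ell[u]$ irreducible of degree 14. For $p=2$, define it by $t^2+t=1/\varphi(u)$, with $\varphi$ irreducible of degree 7. In both cases the different has degree 14, so the genus is 6. No point of $\mathbb P^1(\mathbb F_\ell)$ is a branch point of $H$. Since $H$ is defined over $\mathbb F_\ell$, all these points split over $\mathbb F_{\ell^2}$. ∎

Define
$$Z=Y_1\times_{\mathbb P^1}Y_2\times_{\mathbb P^1}Y_3,\qquad X=Z\times_{\mathbb P^1}H.$$
Let $\pi:X\to Z$ be the projection and $\sigma$ its involution.

We use the following elementary fact. Given a line bundle on each factor, the direct image on $\mathbb P^1$ of the tensor product of their pullbacks is the tensor product of their direct images. Indeed, over an affine open subset of $\mathbb P^1$, both sides are the same tensor product of modules.

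Above any point of $\mathbb P^1$, all factors but at most one are étale. So $Z$ and $X$ are smooth. By (C), the direct image of the structure sheaf of each factor is $\mathcal O$ plus line bundles of negative degree. The same then holds for $Z$ and $X$. They therefore have $h^0(\mathcal O)=1$ and are geometrically irreducible.

Because the branch loci are disjoint, the Hurwitz formula gives
$$2g_Z-2=-2\Delta+3N^2(2g_Y-2+2N),\qquad 2g_X-2=2(2g_Z-2)+14\Delta .$$
Thus $g_Z\le2\Delta+3\tau\le3\Delta$, and
$$g:=g_X=2g_Z-1+7\Delta\le13\Delta. \tag{1}$$
By (B),
$$\deg f\ge7\Delta\quad\text{for all } f\in\mathbb F_q(X)\setminus\mathbb F_q(Z). \tag{2}$$

**Effectivity.** The field $\mathbb F_q(X)$ is generated over $\mathbb F_q(u)$ by $\nu=3j+1=O(\log N)$ functions: the three copies of the tower variables and the generator of $H$. List them in order as $t_1,\dots,t_\nu$. Each has degree $O(\Delta)$ and satisfies an explicit equation of bounded degree over $u$ and its predecessors.

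Above the split values, these equations have distinct roots in $\mathbb F_q$. (At $u=\infty$ and for odd $p$, first divide the generator of $H$ by $u^7$.) We can therefore list the points above these values and compute local expansions at them by Hensel lifting.

If two points above $u=0$ first differ in $t_i$, then the expansions of $\vartheta=\sum_i u^it_i$ at these points differ in the coefficient of $u^i$. So $\vartheta$ has $2\Delta$ distinct conjugates and generates $\mathbb F_q(X)$ over $\mathbb F_q(u)$. Its degree is $O(\nu^2\Delta)$. Its minimal equation thus has polynomial size and can be found from an expansion by linear algebra.

The same applies to $Z$ and the $Y_i$. By (D), all Riemann–Roch computations in Sections 4 and 5 take deterministic time polynomial in $N$.

## 4. Simulating an arbitrary linear code

Label the points of each $Y_i$ above $u=\infty$ by $I=\{0,\dots,N-1\}$. The points of $Z$ above $\infty$ are then $P_{abc}$ for $(a,b,c)\in I^3$. Their sum $F$ is the pole divisor of $u$ on $Z$.

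Call an array in $\mathbb F_q^{I^3}$ *additive* if it has the form $(x_a+y_b+z_c)_{a,b,c}$. The additive arrays form a space of dimension $3N-2$.

**Lemma 3.** One can construct an effective divisor $D$ on $Z$ of degree at most $3\tau$, and a rational point $Q\notin\operatorname{supp}D$, both lying above $u=0$, such that
$$f\longmapsto\big((f/u)(P_{abc})\big)_{a,b,c}$$
is an isomorphism from $L(D+F-Q)$ onto the additive arrays.

*Proof.* We first find an effective divisor $D_i$ on $Y_i$, supported above $0$, with degree $g_Y$ and $h^0(D_i)=1$. We use the standard greedy construction (cf. [15, Proposition 1.6.12]), starting from $D_i=0$.

If $h^0(D_i)=1$ and $\deg D_i<g_Y$, Riemann–Roch gives a nonzero regular differential vanishing on $D_i$. It has $2g_Y-2<N$ zeros, so it is nonzero at some point $P$ above $0$. Adding $P$ to $D_i$ lowers $h^1$ by one and leaves $h^0=1$. Such a $P$ can be found by trying all $N$ points.

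At the end $h^0(D_i)=1$ and $h^1(D_i)=0$. By (C), the direct image of $\mathcal O(D_i)$ is $\mathcal O\oplus\mathcal O(-1)^{N-1}$.

Let $D$ be the sum of the pullbacks of the $D_i$ to $Z$. Its degree is $3N^2g_Y\le3\tau$. The direct image of $\mathcal O(D)$ is
$$\big(\mathcal O\oplus\mathcal O(-1)^{N-1}\big)^{\otimes3}=\mathcal O\oplus\mathcal O(-1)^{3(N-1)}\oplus(\text{summands of degree}\le-2).$$
Adding $F$ twists this bundle by $\mathcal O(1)$. Hence $L(D)=\mathbb F_q$ and $\dim L(D+F)=3N-1$. On $L(D+F)$, the map in the statement has kernel $L(D)$, so its image has dimension $3N-2$.

On $Y_i$, the analogous map $L(D_i+(u)_\infty)\to\mathbb F_q^I$ has a source of dimension $N+1$ and a kernel of dimension 1. It is therefore onto. Sums of pullbacks from the three factors thus produce every additive array. By dimension, the image consists exactly of these arrays.

Finally, since $g_Y<N$, there is a point $Q$ above $0$ whose three projections avoid the $D_i$. Then $L(D+F)=\mathbb F_q\oplus L(D+F-Q)$, which completes the proof. ∎

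Now let $C_0\subseteq\mathbb F_p^m$ be a linear code, and let $\overline C_0$ be its $\mathbb F_q$-span. Write each parity check as a sum of coordinates, with repetitions, and introduce variables for the partial sums and their negatives. This gives a system of equations
$$\xi_a+\xi_b+\xi_c=0 \tag{3}$$
in variables $\xi_1,\dots,\xi_M$ and the constant $\xi_0=0$. Here $m\le M=O_p(m^2)$, and indices may repeat within an equation. The solutions over $\mathbb F_q$ project isomorphically onto $\overline C_0$ through $(\xi_1,\dots,\xi_m)$.

Take the least $j\ge1$ with $N\ge3rM$. Then $N=O(M)$ and $m\le\tau$. Let $i(a)\in\{1,\dots,m\}$ be the residue of $a$ modulo $m$. Let $T\subset I^3$ consist of the following triples:

1. $(0,0,0)$;
2. $(a,0,M+a)$, $(0,a,M+a)$, $(a,M+a,0)$ and $(0,M+a,a)$, for $1\le a\le M$;
3. $(0,b,0)$ and $(0,0,b)$, for $b>2M$;
4. $(a,M+i(a),0)$, for $a>M$;
5. $(a,b,c)$, for each equation (3).

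An additive array vanishing at $(0,0,0)$ has a unique representation with $x_0=y_0=z_0=0$. Write $\xi_a=x_a$ for $a\le M$. Vanishing on groups 2, 3 and 4 says precisely that
$$\begin{aligned}
&y_a=z_a=\xi_a,\quad y_{M+a}=z_{M+a}=-\xi_a &&(1\le a\le M),\\
&y_b=z_b=0&&(b>2M),\\
&x_a=\xi_{i(a)}&&(a>M).
\end{aligned}$$
Group 5 then imposes (3). So the additive arrays vanishing on $T$ correspond bijectively and linearly to the words of $\overline C_0$.

Call $(a,b,c)$ an *output triple* if
$$M<a\le M+m\lfloor (N-1-M)/m\rfloor\quad\text{and}\quad b,c>2M.$$
Output triples are not in $T$, and the array entry at such a triple is $\xi_{i(a)}$. Each of the $m$ coordinates occurs equally often. The number of output triples is at least $(N-3M)^3\ge\Delta-3\tau$.

Put
$$G_Z=D+F-Q-\sum_{(a,b,c)\in T}P_{abc},\qquad G_0=\pi^*G_Z .$$
Let $S$ be the set of points of $X$ above the output points $P_{abc}$, and write $|S|=\rho m$. We have proved:

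**Lemma 4.** The map $f\mapsto((f/u)(P))_{P\in S}$ is an isomorphism from $\pi^*L(G_Z)$ onto the code obtained by repeating each coordinate of $\overline C_0$ exactly $\rho$ times.

Write $G_0^+$ for the positive part of $G_0$. The construction also gives
$$\Delta\le2\Delta-6\tau\le|S|\le2\Delta,\qquad 0\le\deg G_0\le\deg G_0^+\le2\Delta+6\tau\le3\Delta. \tag{4}$$

## 5. Proofs of Theorems 1 and 2

### 5.1 Enlarging the code

Fix an integer $e$ with $26\le e<s$. For every point of $Z$ above $\alpha_1,\dots,\alpha_s$, choose one of its two preimages in $X$. Let $A$ be the set of chosen points above $\alpha_1,\dots,\alpha_e$, and let $\Omega$ be the set of the other chosen points. Thus $|A|=e\Delta$ and $|\Omega|=(s-e)\Delta$. We identify sets of points with their sums as divisors.

**Lemma 5.** If $A'\subseteq A$ and $|A'|\le3\Delta$, then $L(G_0+A')=L(G_0)=\pi^*L(G_Z)$.

*Proof.* By (4), a nonzero $f\in L(G_0+A')$ has degree at most $6\Delta$. By (2), it lies in $\mathbb F_q(Z)$ and is therefore $\sigma$-invariant. For $P\in A'$, the point $\sigma P$ is outside the support of $G_0+A'$. So $f$ is regular at $\sigma P$, and hence at $P$. Thus $f\in L(G_0)\cap\mathbb F_q(Z)=\pi^*L(G_Z)$. The reverse inclusions are clear. ∎

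Let $B\subseteq\Omega$ be a set of size $b\ge13\tau$, to be chosen below. Put
$$\mathcal P=S\cup A\cup B,\qquad G=G_0+A,\qquad \theta=\frac{u^{e+1}}{\prod_{i=1}^e(u-\alpha_i)} .$$
The pole divisor of $\theta$ on $X$ is $\pi^*F+A+\sigma A$, and its zeros lie above $u=0$. Hence $G'=G+\operatorname{div}\theta$ is supported on rational points outside $\mathcal P$. Our code is
$$C=C(X,\mathcal P,G')=\big\{\big((f/\theta)(P)\big)_{P\in\mathcal P}: f\in L(G)\big\}.$$

By (1) and (4), we have $\deg G\ge e\Delta>2g-2$, and
$$n\le(e+2)\Delta+b,\qquad d^*=|S|+b-\deg G_0\ge b-12\tau>0,\qquad \dim C\ge(e-13)\Delta. \tag{5}$$
In particular, $C$ is strongly AG.

The coordinates of the codeword of $f$ behave as follows.

- At $P\in S$, the coordinate is $(f/u)(P)$, because $u/\theta$ takes the value 1 at infinity.
- At $P\in A$, it is nonzero exactly when $f$ has a pole at $P$.
- At $P\in B$, it is $f(P)/\theta(P)$, with $\theta(P)\in\mathbb F_q^*$.

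We treat the two problems together. For NCP, let $v^0\in\mathbb F_p^m$ be the source target, set $\eta=1$, and call every $f\in L(G)$ *admissible*. For MDP, set $v^0=0$ and $\eta=0$, and call every nonzero $f\in L(G)$ admissible.

Define the word $v$ to be the $\rho$-fold repetition of $v^0$ on $S$, zero on $A$, and $\eta/\theta(P)$ at each $P\in B$. Let $\mu_0$ be the optimum of the source instance and $\mu$ the optimum of the new instance. Then $\mu$ is the minimum, over admissible $f$, of
$$\operatorname{cost}(f)=\operatorname{cost}_S(f)+|A_f|+b-\operatorname{agr}(f). \tag{6}$$
Here $\operatorname{cost}_S(f)$ counts disagreements with $v$ on $S$, the set $A_f$ consists of the poles of $f$ in $A$, and $\operatorname{agr}(f)=|\{P\in B:f(P)=\eta\}|$.

Lemmas 1, 4 and 5 give two facts.

**(i)** For $f\in L(G_0)$ we have $A_f=\emptyset$. The minimum of $\operatorname{cost}_S$ over admissible $f\in L(G_0)$ is $\rho\mu_0\le2\Delta$.

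**(ii)** For $f\in L(G)\setminus L(G_0)$ we have $|A_f|>3\Delta$.

Consequently, for every choice of $B$,
$$\rho\mu_0\le\mu\le\rho\mu_0+b. \tag{7}$$

### 5.2 Proof of Theorem 1

Apply Lemma 1 with gap $2K$ to obtain $\beta$. Choose a power $r$ of $p$ with $r\ge\max(16,13/\beta)$. Choose $e\ge26$ with $(e-13)/(e+3)\ge R$, and put $s=e+1$. Take any $q=\ell^2$ large enough for Lemma 2. None of these choices depends on the instance.

Let $B$ be any $b=13\tau$ points of $\Omega$. By (5), $C$ is an $(R,\delta)$-code with $\delta=1/(r(e+3))$. If $w$ is the source threshold, then
$$b=13\Delta/r\le\beta\Delta\le\beta\rho m\le\rho w .$$
By (7), $\mu_0\le w$ implies $\mu\le2\rho w$, while $\mu_0>2Kw$ implies $\mu>K\cdot2\rho w$. So we output the threshold $2\rho w$. The construction runs in deterministic polynomial time. ∎

### 5.3 Proof of Theorem 2

To obtain a large designed distance we need a large set $B$, and (7) is then too weak. We sharpen it by choosing $B$ at random. The argument is in the spirit of work on random puncturing, such as [7].

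Apply Lemma 1 with gap 2 to obtain $\beta$, and choose a power $r$ of $p$ with $r\ge\max(16,4/\beta)$. Since $R+\delta<1$, there are integers $e\ge26$ and $e'\ge2$ such that $c=e+e'+2$ satisfies
$$e-13\ge Rc,\qquad e'-1\ge\delta c .$$
Put $b=e'\Delta$. By (5), we have $n\le c\Delta$, and $C$ is an $(R,\delta)$-code for every $B$ of size $b$. Choose $s>c$ so large that
$$\lambda:=\frac{2c}{s-c}\le8^{-cr},$$
and take any $q=\ell^2$ large enough for Lemma 2.

Let $2^h$ be the largest power of two not exceeding $(s-c)\Delta$. Draw the points $P_1,\dots,P_b$ of $B$ one at a time, each uniformly from the first $2^h$ unused points of $\Omega$.

For $A'\subseteq A$, put $V(A')=L(G_0+A')+\mathbb F_q$. A nonzero function in this space is regular on $\Omega$ and has degree at most $(e+3)\Delta\le c\Delta$. Given any history, it therefore vanishes at the next point drawn with probability at most $\lambda$.

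**Claim.** With probability at least $1-2^{-n}$, for every $A'\subseteq A$, every nonzero function in $V(A')$ has fewer than $\dim V(A')+\tau$ zeros in $B$.

*Proof.* Fix $A'$ and a set $J\subseteq\{1,\dots,b\}$ of size $\dim V(A')+\tau$. During the drawing, maintain the subspace of $V(A')$ that vanishes at all points drawn so far with index in $J$. Call $i\in J$ *idle* if, just before draw $i$, this subspace is nonzero, and all its elements vanish at $P_i$. Given the past, $i$ is idle with probability at most $\lambda$.

If the final subspace is nonzero, then fewer than $\dim V(A')$ draws lowered the dimension, so at least $\tau$ indices were idle. This has probability at most $2^b\lambda^\tau$. Summing over $A'$ and $J$, the failure probability is at most
$$2^{|A|}4^b\lambda^\tau\le4^{c\Delta}8^{-c\Delta}\le2^{-n}.\qquad∎$$

Assume the event in the Claim, and let $f$ be admissible. Then $f-\eta$ is a nonzero element of $V(A_f)$. For NCP, it is nonzero because $f$ vanishes above $Q$.

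If $f\in L(G_0)$, then $\dim V(A_f)\le m+1$, so $\operatorname{agr}(f)\le m+\tau\le2\tau$. By (6) and (i),
$$\operatorname{cost}(f)\ge\rho\mu_0+b-2\tau.$$

Otherwise $|A_f|>3\Delta$. By Lemma 5, adding the first $3\Delta$ points of $A_f$ to $G_0$ does not enlarge the Riemann–Roch space. Each further point adds at most one dimension. Hence
$$\dim V(A_f)\le m+1+|A_f|-3\Delta,\qquad \operatorname{agr}(f)\le|A_f|-3\Delta+2\tau .$$
By (6), $\operatorname{cost}(f)\ge b+3\Delta-2\tau\ge\rho\mu_0+b-2\tau$ in this case too.

Output the threshold $W=\rho w+b$, which is at most $c\Delta$. If $\mu_0\le w$, then $\mu\le W$ always, by (7). If $\mu_0>2w$ and the event in the Claim holds, then
$$\mu>W+\rho w-2\tau\ge W+\frac{\beta\Delta}{2}\ge\Big(1+\frac{\beta}{2c}\Big)W .$$
This proves Theorem 2 with $\gamma=\beta/(2c)$. ∎

**Remark.** In Theorem 2, and in Theorem 1 with $K=2$, the additive gap is at least $\beta g/26$, where $\beta$ depends only on $p$. The designed distance always estimates the minimum distance within additive error $g$. Unless P = NP, polynomial-time algorithms can improve this worst-case guarantee by at most a constant factor.

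## 6. Proof of Theorem 3

As in Cheng's proof, Abel's theorem turns zeros of functions into subset sums. We replace his random prime and random point by specializations of explicit points found by Ulmer.

**Lemma 6.** Fix an odd prime $p$. Given $m$ and $L$ in unary, one can construct in deterministic polynomial time a finite field $\mathbb F$ of characteristic $p$, an elliptic curve $E/\mathbb F$, and points $P_1,\dots,P_m\in E(\mathbb F)$ such that $\sum c_iP_i\ne O$ for every nonzero $(c_i)\in\mathbb Z^m$ with all $|c_i|\le L$.

*Proof.* Take the least $f\ge1$ such that $d=p^f+1\ge m+2$, and let $\zeta$ be a primitive $d$-th root of unity. Over $\mathbb F_p(\zeta)(u)$, put $t=u^d$ and consider
$$y^2=x(x+1)(x+t),\qquad P_i=\big(\zeta^iu,\ \zeta^iu(\zeta^iu+1)^{d/2}\big)\quad(0\le i<d).$$
Ulmer [16, Section 4] proves that the relations among these points are generated by $(2,2,\dots,2)$ and $(2,-2,\dots,2,-2)$. Every relation is thus constant on the even indices and constant on the odd indices. Since $P_0$ and $P_{d-1}$ are omitted, the points $P_1,\dots,P_m$ are independent.

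Let $h(P)=\deg x(P)$, with $h(O)=0$. The duplication formula is
$$x(2P)=\frac{(x^2-t)^2}{4x(x+1)(x+t)}.$$
Its numerator and denominator are coprime in $\mathbb F_p(t)[x]$ and do not depend on $d$. As $t$ has degree $d$ in $u$, the usual resultant estimate gives $|h(2P)-4h(P)|=O(d)$. The canonical height $\hat h(P)=\lim_k4^{-k}h(2^kP)$ therefore differs from $h(P)$ by $O(d)$.

Since $\hat h$ is a positive semidefinite quadratic form and $h(P_i)=1$, we obtain
$$h\Big(\sum c_iP_i\Big)\le C_1m^2L^2d$$
whenever all $|c_i|\le L$, for a constant $C_1\ge1$.

Reduce modulo an irreducible polynomial in $\mathbb F_p(\zeta)[u]$ whose degree just exceeds this bound. The discriminant $16u^{2d}(u^d-1)^2$ has only linear factors, so the reduction is good. Each nonzero combination under consideration has an $x$-coordinate of too small a degree to have a pole at this place. Hence it does not reduce to $O$. ∎

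**The source problem.** It is NP-hard to distinguish set systems that have an exact cover by $k$ sets from those that have no cover by at most $2k$ sets ([3]; see also [1]). Passing to incidence vectors, we get distinct nonzero $a_1,\dots,a_N\in\{0,1\}^m$ and a nonzero target $a\in\{0,1\}^m$, with the following promise.

- YES: $a$ is a sum of $k$ distinct vectors $a_i$.
- NO: for each $c\in\{1,2\}$, the vector $ca$ is not a sum of $ck$ vectors $a_i$, even with repetitions.

We can pad an instance by appending a new coordinate and adding its unit vector to the list. We either give $a$ the new entry 1 and increase $k$ by one, or give $a$ the new entry 0 and keep $k$. Both operations preserve both cases of the promise. With polynomially many of them we arrange that
$$k-g\ge RN,\qquad N-k\ge\delta N,\qquad a\notin\{a_1,\dots,a_N\}. \tag{8}$$

**The code.** Apply Lemma 6 with $L=2k$. Let $U_i$ and $U$ be the images of $a_i$ and $a$ under the map $(c_1,\dots,c_m)\mapsto\sum c_jP_j$. The points $O,U,U_1,\dots,U_N$ are distinct.

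If $g=1$, let $X=E$, let $\pi$ be the identity, and put $c=1$.

If $g\ge2$, put $c=2$ and let $\pi:X\to E$ be the double cover
$$z^2=\prod_{i=1}^{g-1}(x-\beta_i).$$
Here the $\beta_i\in\mathbb F$ are distinct and avoid the $x$-coordinates of $U$, of the $U_i$, and of the points of order two. We enlarge $\mathbb F$ if necessary. The cover has exactly $2g-2$ branch points, so $X$ has genus $g$. It is unramified above $O$, $U$ and the $U_i$. After a quadratic extension of $\mathbb F$, all these fibres split.

Set
$$\mathcal P=\pi^{-1}\{U_1,\dots,U_N\},\qquad G=\pi^*\big([U]+(k-1)[O]\big),$$
and let $Q$ be a point above $U$. Then $n=cN$ and $\deg G=ck$. By (8), both $C(X,\mathcal P,G)$ and $C(X,\mathcal P,G-Q)$ are $(R,\delta)$-codes.

**Minimum distance.** In the YES case, $\sum_{i\in J}U_i=U$ for some $J$ of size $k$. By Abel's theorem, $\sum_{i\in J}[U_i]-[U]-(k-1)[O]$ is the divisor of a function on $E$. Its pullback lies in $L(G)$ and has $ck$ zeros in $\mathcal P$.

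Conversely, suppose that a nonzero $f\in L(G)$ vanishes on a set $S\subseteq\mathcal P$ of size $ck$. Comparing degrees gives $\operatorname{div}f=S-G$. Pushing this divisor forward to $E$ gives
$$\sum_i n_iU_i=cU,\qquad\text{where } n_i=|S\cap\pi^{-1}(U_i)|\ \text{ and }\ \sum_i n_i=ck .$$
The entries of $\sum n_ia_i-ca$ have absolute value at most $2k$. By Lemma 6 this vector is zero, so the instance is not a NO instance.

Thus $C(X,\mathcal P,G)$ has minimum distance at most $n-ck$ exactly in the YES case.

**Decoding.** By Riemann–Roch, $L(G-Q)$ has codimension one in $L(G)$. Let $v$ be the evaluation vector of a function in $L(G)\setminus L(G-Q)$. Up to nonzero scalars, the differences between $v$ and the words of $C(X,\mathcal P,G-Q)$ are exactly the evaluation vectors of the functions in $L(G)\setminus L(G-Q)$.

Every nonzero $f\in L(G)$ with $ck$ zeros in $\mathcal P$ belongs to this set, since its divisor is $S-G$. Hence $v$ is within distance $n-ck$ of $C(X,\mathcal P,G-Q)$ exactly in the YES case.

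By (D), both reductions run in deterministic polynomial time. Both problems lie in NP, with a codeword as witness. ∎

## 7. Remaining questions

We do not know whether Theorem 2 holds under deterministic reductions, or how small $q$ can be in Theorem 1. Our proofs also do not cover one-point codes on the Garcia–Stichtenoth curves themselves, or codes that beat the Gilbert–Varshamov bound.
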